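\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\title{A short proof that regular bipartite tournaments\\
have complementary cycles of any length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bessy and Thiebaut proved that, for $2\le p\le k$, every $k$-regular
bipartite tournament other than the blown-up $4$-cycle $F_{4k}$ can be
partitioned into two cycles of lengths $2p$ and $4k-2p$. This had been
conjectured by Zhang, Manoussakis and Song. Their proof relies on the
cases $p=2$ and $p=3$, which were settled in two earlier papers. We give
a short proof of the whole theorem, these cases included. It uses only
Hall's theorem and the classical characterization of hamiltonian
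bipartite tournaments.
\end{abstract}

\section{Introduction}

All digraphs in this paper are finite, and all paths and cycles are
directed. We refer to~\cite{BJG09} for standard terminology.

A \emph{cycle-factor} of a digraph is a set of vertex-disjoint cycles
covering all its vertices. When there are exactly two cycles, we speak of
a \emph{$2$-cycle-factor}, or of \emph{complementary cycles}.

Complementary cycles were first studied in tournaments. Reid~\cite{R85}
found them in all $2$-connected tournaments of order at least $6$, with
one exception of order $7$, and Song~\cite{S93} showed that their lengths
can be prescribed. For more than two cycles, a sufficiently large
connectivity again allows the lengths to be prescribed, by a theorem of
K\"uhn, Osthus and Townsend~\cite{KO16}.

\medskip

We are concerned with the bipartite analogue. A \emph{bipartite
tournament} is an orientation of a complete bipartite graph. It is
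\emph{$k$-regular} if all in-degrees and out-degrees equal $k$, in which
case each partite set has $2k$ vertices. The following theorem was
conjectured by Zhang, Manoussakis and Song~\cite{ZMS94} and proved by
Bessy and Thiebaut~\cite{BT23}.

\begin{theorem}\label{thm:main}
Let $2\le p\le k$. Every $k$-regular bipartite tournament which is not
isomorphic to $F_{4k}$ has complementary cycles of lengths $2p$ and
$4k-2p$.
\end{theorem}

Here $F_{4m}$ is obtained from a cycle of length $4$ by replacing each
vertex with an independent set of size $m$. All its cycles have length
divisible by $4$, so the exception is necessary. We say that a digraph is
\emph{of type $F$} if it is isomorphic to $F_{4m}$ for some $m$. The case
$p=2$ of Theorem~\ref{thm:main} is in~\cite{ZMS94}, and the case $p=3$ is
due to Bai, Li and He~\cite{BLH14}. The proof in~\cite{BT23} starts from
these two results. It combines a lemma which merges the cycles of a
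cycle-factor with a long case analysis.

\bigskip

Our aim is to give a short proof which uses none of these results. The
main step says that two vertices can be moved from the longer cycle to
the shorter one, unless there is an obvious obstruction.

\begin{lemma}\label{lem:step}
Let $D$ be a $k$-regular bipartite tournament and let $(P,Q)$ be a
$2$-cycle-factor of $D$ in which $P$ is shorter than $Q$. If neither $D$
nor $D[Q]$ is of type $F$, then $Q$ has two vertices $u,v$ such that
$D[V(P)\cup\{u,v\}]$ and $D[V(Q)\setminus\{u,v\}]$ are both hamiltonian.
\end{lemma}

When the obstruction appears, we go back one step and move a cycle of
length $4$ instead. Apart from Hall's theorem, we need only the following
result, which is also used in~\cite{BT23}.

\begin{theorem}[Gutin~\cite{G84}, H\"aggkvist and
Manoussakis~\cite{HM89}]\label{thm:ghm}
A bipartite tournament is hamiltonian if and only if it is strong and has
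a cycle-factor.
\end{theorem}

Several ideas come from Bessy and Thiebaut~\cite{BT23}. The induction on
$p$ is theirs. Up to loops and the direction of its arcs, the exchange
digraph defined below consists of the complements of their contracted
digraphs, and Lemma~\ref{lem:path} corresponds to their switch along an
anti-cycle. Claim~\ref{cl:unique} is one of their claims, and
Claim~\ref{cl:strong} adapts their treatment of an arc joining two strong
components. The savings come from three places. A comparison of
out-degrees (Claim~\ref{cl:degree}) gives Claim~\ref{cl:factor}, which
replaces their merging lemma. Claims~\ref{cl:apart} and~\ref{cl:two} and a
final count replace their main case analysis, and require no extra
hypothesis on the shorter cycle. Lastly, Lemma~\ref{lem:base} starts the
induction directly.

Section~\ref{sec:def} fixes the notation. We prove Lemma~\ref{lem:step} in
Section~\ref{sec:step} and deduce Theorem~\ref{thm:main} in
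Section~\ref{sec:main}. Section~\ref{sec:end} contains a few remarks.

\section{Definitions and Notations}\label{sec:def}

\paragraph*{Generic definitions}
We write $u\to v$ if $uv$ is an arc of $D$. A vertex or a set
\emph{dominates} another one if all arcs from the first to the second are
present. For a cycle $C$, we denote by $D[C]$ the subdigraph induced by
$V(C)$. We denote by $N^+_C(X)$ the set of vertices of $C$ having an
in-neighbor in $X$, and we put $d^+_C(v)=|N^+_C(v)|$.

A vertex $a$ \emph{reaches} $b$ if there is a path from $a$ to $b$,
possibly of length $0$. A set of vertices is \emph{closed} if no arc
leaves it. By a \emph{component} we always mean a strong component. It is
\emph{terminal} if no arc leaves it, and \emph{initial} if no arc enters
it. Every vertex reaches a terminal component and is reached from an
initial one.

\paragraph*{Bipartite tournaments and exchange digraphs}
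From now on, $D$ is a $k$-regular bipartite tournament with partite sets
$S$ and $T$. For a cycle $C$, let $S_C=S\cap V(C)$ and $T_C=T\cap V(C)$.
A subdigraph of $D$ has a cycle-factor if and only if it has a perfect
matching directed from $S$ to $T$ and another one directed from $T$ to
$S$.

Fix a $2$-cycle-factor of $D$. Let $v^+$ and $v^-$ be the successor and
the predecessor of $v$ on its cycle, and define $X^+$ and $X^-$ for a set
$X$ accordingly. The \emph{exchange digraph} $H$ has vertex set $V(D)$,
and
\[
ab \text{ is an arc of } H \quad\Longleftrightarrow\quad a\to b^+ .
\]
It has a loop at every vertex and no arc between $S$ and $T$. (This is the
usual digraph of alternating paths of Dulmage and
Mendelsohn~\cite{DM58}.) The symbol $\to$ and the words ``neighbor'' and
``dominates'' always refer to $D$.

Let $C$ be one of the two cycles, of length $2c$. A set $X$ is closed in
$H[S_C]$ or $H[T_C]$ exactly when $N^+_C(X)=X^+$. If $K$ is a terminal
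component and $K'$ an initial component of one of these two digraphs,
then
\begin{equation}\label{eq:deg}
d^+_C(a)\le |K| \ \text{ for } a\in K,
\qquad\qquad
d^+_C(b)\ge c-|K'| \ \text{ for } b\in (K')^+,
\end{equation}
the latter because all in-neighbors of $b$ on $C$ lie in $K'$. The next
two lemmas also hold with $S$ and $T$ exchanged.

\begin{lemma}\label{lem:path}
Let $x\in S_C$ and $y\in T_C$. If $x^-$ reaches $y$ in $H[T_C]$, then
$D[C]-\{x,y\}$ has a perfect matching directed from $T$ to $S$.
\end{lemma}

\begin{proof}
Let $x^-=a_0,a_1,\dots,a_t=y$ be a path of $H[T_C]$. Match $a_i$ with
$a_{i+1}^+$ for $0\le i<t$, and match every vertex $a$ of $T_C$ outside
the path with $a^+$.
\end{proof}

\begin{lemma}\label{lem:F}
If $D$ is not of type $F$, then $H[T]$ is strong.
\end{lemma}

\begin{proof}
Otherwise $H[T]$ has a closed set $Z$ with $\emptyset\ne Z\ne T$. The
out-neighbors of $Z$ lie in $Z^+$, and the in-neighbors of
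$S\setminus Z^+$ lie in $T\setminus Z$. So $Z$ and $T\setminus Z$ have at
least $k$ vertices each, hence exactly $k$. By regularity, each of the
sets $Z$, $Z^+$, $T\setminus Z$, $S\setminus Z^+$ dominates the next one
cyclically, and $D$ is of type $F$.
\end{proof}

\section{From one 2-cycle-factor to the next}\label{sec:step}

In this section we prove Lemma~\ref{lem:step}. Suppose that $D$ and
$(P,Q)$ form a counterexample. They still do if we exchange $S$ and $T$,
or reverse all arcs. Let $2p$ and $2q$ be the lengths of $P$ and $Q$, so
that $p+q=2k$ and $2\le p<k<q$. Let $H$ be the exchange digraph of
$(P,Q)$. For a vertex $v$ of $Q$, we abbreviate $d^+_Q(v)$ to $d(v)$.

Call a pair $\{u,v\}$ of vertices of $Q$ \emph{addable} if
$D[V(P)\cup\{u,v\}]$ has a cycle-factor, and \emph{removable} if
$D[Q]-\{u,v\}$ has one. For $x\in S_Q$ and $y\in T_Q$,
Lemma~\ref{lem:path} gives two criteria.
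\begin{itemize}
\item[(R)] If $x^-$ reaches $y$ in $H[T_Q]$ and $y^-$ reaches $x$ in
$H[S_Q]$, then $\{x,y\}$ is removable.
\item[(A)] If $a\to x\to y\to b$, where $a\in T_P$, $b\in S_P$ and $b^-$
reaches $a$ in $H[T_P]$, then $\{x,y\}$ is addable.
\end{itemize}
For (A), add $ax$ and $yb$ to the matching of $D[P]-\{a,b\}$ given by the
lemma, and add $xy$ to the arcs of $P$ going from $S$ to $T$.

\subsection{Comparing out-degrees}

\begin{claim}\label{cl:degree}
\begin{itemize}
\item[(a)] If $uv$ is an arc of $D[Q]$ and $d(u)>d(v)$, then
$D[V(P)\cup\{u,v\}]$ is hamiltonian.
\item[(b)] If $v_1,\dots,v_5$ are consecutive on a hamiltonian cycle of
$D[Q]$, with $v_1\to v_4$ and $v_2\to v_5$, then $d(v_2)\le d(v_4)$.
\end{itemize}
\end{claim}

\begin{proof}
(a) On $P$, the vertex $u$ has $k-q+d(u)$ in-neighbors and $v$ has
$k-d(v)$ out-neighbors. These numbers add up to more than $2k-q=p$. So
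$a\to u$ and $v\to a^+$ for some vertex $a$ of $P$, and we insert $u,v$
between $a$ and $a^+$.

(b) Both $D[Q]-\{v_2,v_3\}$ and $D[Q]-\{v_3,v_4\}$ are hamiltonian. As we
are in a counterexample, (a) gives $d(v_2)\le d(v_3)\le d(v_4)$.
\end{proof}

The next claim allows us to work with cycle-factors only.

\begin{claim}\label{cl:factor}
No pair is both addable and removable. In particular, if $u\to v$ and
$\{u,v\}$ is removable, then $d(u)\le d(v)$.
\end{claim}

\begin{proof}
The second statement follows from the first by Claim~\ref{cl:degree}(a).
Suppose that $\{u,v\}$ is addable and removable, with $u\to v$. Every
cycle of $D[V(P)\cup\{u,v\}]$ meets $P$, so this digraph is strong, and it
is hamiltonian by Theorem~\ref{thm:ghm}. Hence $D[Q]-\{u,v\}$ is not
hamiltonian, and therefore not strong. Let $R_1,\dots,R_m$ be its
components, with no arc from $R_j$ to $R_i$ for $i<j$. Each of them has a
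cycle-factor, so it is hamiltonian and has at least four vertices.

Let $W$ be the set of vertices of $V(Q)\setminus R_1$ with no out-neighbor
in $R_1$. It contains $R_2,\dots,R_m$. We show that some hamiltonian cycle
of $D[Q]$ has consecutive vertices $v_1,\dots,v_5$ with $v_1,v_2\in R_1$
and $v_3,v_4,v_5\in W$. Reversing all arcs exchanges $u$ with $v$ and
$R_1$ with $R_m$, so it suffices to consider two cases.
\begin{itemize}
\item \emph{$v$ has an out-neighbor $s\in R_1$ and $u$ has an in-neighbor
$t\in R_m$.} Start with $u,v$ and run along a hamiltonian cycle of each of
$R_1,\dots,R_m$ in turn, entering it in the partite set of $u$ and leaving
it in that of $v$. We can begin at $s$ and end at $t$, and so close the
cycle. The five vertices occur where it passes from $R_1$ to $R_2$.
\item \emph{$v$ has no out-neighbor in $R_1$.} Then $Q$ can enter $R_1$
only from $u$. So $Q$ itself visits $u$, then all of $R_1$, then all of
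$W$.
\end{itemize}
By the definition of $W$ we have $v_1\to v_4$ and $v_2\to v_5$. Every
out-neighbor of $v_4$ on $Q$, except possibly one of $u,v$, lies in $W$
and is thus an out-neighbor of $v_2$. Moreover, $v_2$ has two
out-neighbors which $v_4$ lacks, namely $v_3$ and a vertex of $R_1$. So
$d(v_2)>d(v_4)$, contradicting Claim~\ref{cl:degree}(b).
\end{proof}

\subsection{The exchange digraph on the longer cycle}

\begin{claim}\label{cl:unique}
One of $H[S_Q]$ and $H[T_Q]$ has exactly one terminal component.
\end{claim}

\begin{proof}
Otherwise, take distinct terminal components $A_1,A_2$ of $H[S_Q]$ and
$Z_1,Z_2$ of $H[T_Q]$. For all $i,j$ we have $A_i\subseteq Z_j^+$ or
$Z_j\subseteq A_i^+$, since a vertex of $A_i\setminus Z_j^+$ and a vertex
of $Z_j\setminus A_i^+$ could not be adjacent. By symmetry, assume
$A_1\subseteq Z_1^+$. Then $A_1\not\subseteq Z_2^+$, so
$Z_2\subseteq A_1^+$. In the same way we obtain $A_2\subseteq Z_2^+$, and
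then $Z_1\subseteq A_2^+$. Comparing sizes, all four inclusions are
equalities. Thus, in $D[Q]$, each of $Z_1,A_1,Z_2,A_2$ has the next one
cyclically as its out-neighborhood. These sets then cover $Q$, and $D[Q]$
is of type $F$, a contradiction.
\end{proof}

\begin{claim}\label{cl:strong}
If one of $H[S_Q]$ and $H[T_Q]$ has exactly one terminal component, then
that digraph is strong.
\end{claim}

\begin{proof}
By symmetry, suppose that $Z\ne T_Q$ is the only terminal component of
$H[T_Q]$. Then all of $T_Q$ reaches every vertex of $Z$. Also
$N^+_Q(Z)=Z^+$, so $S_Q\setminus Z^+$ dominates $Z$. Write
$Q=y_1x_1\dots y_qx_q$ with $y_i\in T$ and indices modulo $q$. Note that
$x_i\in Z^+$ if and only if $y_i\in Z$.

Consider any index $i$ with $y_i\notin Z$ and $y_{i+1}\in Z$, say $i=0$.
The pair $\{x_0,y_1\}$ is removable by (R), so
$|Z|\le d(x_0)\le d(y_1)\le|Z|$ by Claim~\ref{cl:factor}. Hence
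$N^+_Q(x_0)=Z$ and $N^+_Q(y_1)=Z^+$.
\begin{itemize}
\item If $y_2\in Z$, then $x_0\to y_2$ and $y_1\to x_2$. As $x_1\in Z^+$
dominates $y_2$, we have $d(y_2)<|Z|=d(y_1)$. This contradicts
Claim~\ref{cl:degree}(b) for $x_0,y_1,x_1,y_2,x_2$.
\item If $y_{-1}\notin Z$, then $y_{-1}\to x_0$ and $x_{-1}\to y_1$. As
$x_{-1}$ dominates $Z\cup\{y_0\}$, we have $d(x_{-1})>|Z|=d(x_0)$. This
contradicts Claim~\ref{cl:degree}(b) for $y_{-1},x_{-1},y_0,x_0,y_1$.
\end{itemize}
It follows that $y_1,\dots,y_q$ lie alternately in and out of $Z$, that
is, $S_Q\setminus Z^+=Z^-$. Since $Z^-$ dominates $Z$, the digraph
$H[Z^-]$ is complete. So, by (R), every pair $\{x,y\}$ with $x\in Z^-$ and
$y\in Z$ is removable.

By Lemma~\ref{lem:F}, $H[T]$ has a path from $Z$ to $T_Q\setminus Z$. Let
$y,a_1,\dots,a_t,y'$ be a shortest one. Its internal vertices lie in
$T_P$, and $t\ge1$ because $Z$ is closed in $H[T_Q]$. Put $x=(y')^+$, so
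that $x\in Z^-$. Then $a_t\to x\to y\to a_1^+$, and the removable pair
$\{x,y\}$ is addable by (A). This contradicts Claim~\ref{cl:factor}.
\end{proof}

By Claims~\ref{cl:unique} and~\ref{cl:strong}, we may assume from now on
that \emph{$H[T_Q]$ is strong}. Then (R) shows that $\{x,y\}$ is removable
whenever $y^-$ reaches $x$ in $H[S_Q]$.

\begin{claim}\label{cl:apart}
No arc of $H[S_Q]$ joins two different components.
\end{claim}

\begin{proof}
Otherwise, some terminal component $K$ is reached from an initial
component $K'\ne K$. Take $x\in K$ and $y\in(K')^+$. Then $\{x,y\}$ is
removable, and $y\to x$ because $K$ is closed. By~\eqref{eq:deg} and
Claim~\ref{cl:factor},
\[
q-|K'|\le d(y)\le d(x)\le |K| .
\]
So $S_Q=K\cup K'$, and $K$ is the only terminal component. This
contradicts Claim~\ref{cl:strong}.
\end{proof}

If $xy$ is an arc from $S_Q$ to $T_Q$, then $xy^-$ is an arc of $H[S_Q]$,
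so $\{x,y\}$ is removable by Claim~\ref{cl:apart}. Hence it is not
addable, and (A) gives the following.
\begin{itemize}
\item[($*$)] Let $a\in T_P$ and $b\in S_P$. If $b^-$ reaches $a$ in
$H[T_P]$, then $b$ dominates $N^+_Q(N^+_Q(a))$.
\end{itemize}

\subsection{The exchange digraph on the shorter cycle}

\begin{claim}\label{cl:two}
$H[T_P]$ has at least two terminal components.
\end{claim}

\begin{proof}
Otherwise, all of $T_P$ reaches some vertex $a$ in $H[T_P]$. By ($*$),
$S_P$ dominates the set $Y=N^+_Q(N^+_Q(a))$. As a vertex of $S_P$ also has
an out-neighbor on $P$, we get $|Y|<k$.

Since $p<k$, the vertex $a$ has an out-neighbor $x$ on $Q$. Let $K$ be the
component of $H[S_Q]$ containing $x$. It is terminal by
Claim~\ref{cl:apart}, and $a\to x$, so $|K|\ge d(x)>k-p$. The vertex
$y=x^+$ lies in $Y$, so $d(y)=k$ and $y$ has only $q-k=k-p$ in-neighbors
on $Q$. Hence $y\to x'$ for some $x'\in K$. The pair $\{x',y\}$ is
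removable, so $d(x')\ge d(y)=k$ by Claim~\ref{cl:factor}. Thus all $k$
out-neighbors of $x'$ are on $Q$. But then $a\to x'$, so they all lie in
$Y$, a contradiction.
\end{proof}

We can now conclude. Let $K$ be any terminal component of $H[T_P]$, and
let $K'$ be an initial component which reaches it. Take $a\in K$ and
$b\in(K')^+$, and put $X=N^+_Q(a)$. By~\eqref{eq:deg}, the inclusion
$X^+\subseteq N^+_Q(X)$ and ($*$),
\begin{equation}\label{eq:chain}
k-|K|\ \le\ |X|\ \le\ |N^+_Q(X)|\ \le\ d^+_Q(b)\ \le\ k-p+|K'| .
\end{equation}
So $|K|+|K'|\ge p$. If $K'\ne K$, then $T_P=K\cup K'$, against
Claim~\ref{cl:two}. Hence $K'=K$ and $|K|\ge p/2$. By Claim~\ref{cl:two}
again, $T_P$ is the union of two terminal components of size $p/2$, and
all terms of~\eqref{eq:chain} equal $k-p/2=q/2$.

In particular, every vertex of $T_P$ has $q/2$ out-neighbors on $Q$. So
there are $pq/2$ arcs from $S_Q$ to $T_P$, and therefore
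$kq-pq/2=q^2/2$ arcs from $S_Q$ to $T_Q$. On the other hand, $X$ has size
$q/2$ and $N^+_Q(X)=X^+$. So $X$ is closed in $H[S_Q]$, and so is
$X'=S_Q\setminus X$ by Claim~\ref{cl:apart}. Every arc from $S_Q$ to $T_Q$
thus goes from $X$ to $X^+$ or from $X'$ to $(X')^+$, and by our count all
these arcs are present. Hence each of $X$, $X^+$, $X'$, $(X')^+$ dominates
the next one cyclically, and $D[Q]$ is of type $F$. This contradiction
proves Lemma~\ref{lem:step}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $k\ge2$, and assume that $D$ is not of type $F$.

\subsection{A first 2-cycle-factor}

\begin{lemma}\label{lem:base}
$D$ has a cycle $C$ of length $4$ such that $D-V(C)$ is hamiltonian and,
if $k\ge3$, is not of type $F$.
\end{lemma}

\begin{proof}
For $u,v$ in the same partite set, let $t(u,v)$ be the number of paths of
length $2$ from $u$ to $v$. By regularity, $u$ and $v$ have $k-t(u,v)$
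common out-neighbors and as many common in-neighbors. In particular,
$t(u,v)=t(v,u)$.

\smallskip\noindent\emph{Choice of $C$.}
Fix $x\in S$. As $k^2$ paths of length $2$ start at $x$, some $x'$ has
$t(x,x')>k/2$. Suppose that $k\ge3$ and $t(x,x')=k$. Since $D$ is not of
type $F$, some $z\in S$ has an out-neighborhood different from those of
$x$ and $x'$. Then $t(x,z)$ and $t(x',z)$ are positive and add up to $k$,
and we replace $\{x,x'\}$ by the pair giving the larger value. In all
cases, $t=t(x,x')$ now satisfies $t\ge k/2$ and $t\ge2$, and also $t<k$ if
$k\ge3$.

Let $Y=N^+(x)\setminus N^+(x')$ and $Y'=N^+(x')\setminus N^+(x)$, two sets
of size $t$. We claim that $t(y,y')\ge2$ for some $y\in Y$ and $y'\in Y'$.
If not, any two such vertices are distinguished only by $x$ and $x'$. So
each $z\in S\setminus\{x,x'\}$ dominates $Y\cup Y'$ or is dominated by it.
This forces $2t=k$, and $N^+(z)$ is $Y\cup Y'$ or its complement in $T$.
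But then a common out-neighbor and a common in-neighbor of $x$ and $x'$
have the same in-neighbors in $S\setminus\{x,x'\}$, so their in-degrees
differ by $2$. This proves the claim.

Let $C$ be the cycle $x,y,x',y'$, and let $D'=D-V(C)$. Each of the pairs
$\{x,x'\}$ and $\{y,y'\}$ has at most $k-2$ common out-neighbors and at
most $k-2$ common in-neighbors. If $k\ge3$, then $x$ and $x'$ have a
common out-neighbor. Its in-degree in $D'$ is $k-2$ and its out-degree is
$k$, so $D'$ is not of type $F$.

\smallskip\noindent\emph{$D'$ has a cycle-factor.}
Otherwise, by symmetry, it has no perfect matching from $S$ to $T$. Hall's
theorem gives nonempty sets $A\subseteq S\setminus V(C)$ and
$B\subseteq T\setminus V(C)$ such that $B$ dominates $A$ and
$|A|+|B|\ge 2k-1$. Both have size at most $k$, so one has size $k$ and the
other has size at least $k-1$. If $|A|=k$, then both $x$ and $x'$ dominate
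$B$. If $|B|=k$, then $A$ dominates both $y$ and $y'$. Either way we
contradict the choice of $C$.

\smallskip\noindent\emph{$D'$ is strong.}
Otherwise it has an initial and a terminal component which are distinct.
One of them, $R$, has $r\le k-1$ vertices in each partite set, and $r\ge2$
because $R$ has a cycle-factor. By symmetry, say $R$ is initial. Adding up
the in-degrees in $D$ of its vertices gives $2kr\le r^2+4r$, so
$2k\le r+4\le k+3$. Hence $k=3$, $r=2$ and equality holds, which means
that $x$ and $x'$ dominate $R\cap T$. They then have $2>k-2$ common
out-neighbors, a contradiction.

\smallskip
By Theorem~\ref{thm:ghm}, $D'$ is hamiltonian.
\end{proof}

\subsection{The induction}

For $p=2,\dots,k$ we construct a $2$-cycle-factor $(P_p,Q_p)$ in which
$P_p$ has length $2p$. Lemma~\ref{lem:base} gives $(P_2,Q_2)$. Let
$2\le p<k$. If $D[Q_p]$ is not of type $F$, we obtain $(P_{p+1},Q_{p+1})$
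from Lemma~\ref{lem:step}.

Suppose that $D[Q_p]$ is of type $F$. Then $p$ is even, and $p\ge4$ by
Lemma~\ref{lem:base}. The length of $Q_{p-1}$ is not divisible by $4$, so
$(P_p,Q_p)$ was obtained from $(P_{p-1},Q_{p-1})$ by moving two vertices
$u$ and $v$, one from each partite set. Deleting $u$ and $v$ from
$Q_{p-1}$ leaves at most two paths, with $4k-2p\ge 2p+4\ge12$ vertices in
total. So $Q_{p-1}$ has six consecutive vertices $z_0,\dots,z_5$ lying in
$D[Q_p]$. As this digraph is of type $F$, we have $z_0\to z_5$ and
$z_4\to z_1$.

The arc $z_0z_5$ shortens $Q_{p-1}$ into a cycle $Q_{p+1}$. The remaining
vertices of $D$ are covered by $P_{p-1}$ and the cycle $z_1,z_2,z_3,z_4$.
The vertex $z_1$ has $k-p/2$ out-neighbors on $Q_p$, hence $p/2\ge2$ on
$P_p$, hence at least one on $P_{p-1}$. Likewise it has an in-neighbor on
$P_{p-1}$. So these two cycles together induce a strong digraph of order
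$2(p+1)$, and Theorem~\ref{thm:ghm} provides a hamiltonian cycle $P_{p+1}$
of it. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}\label{sec:end}

The hypothesis on $D[Q]$ in Lemma~\ref{lem:step} cannot be dropped, since
deleting two vertices from a digraph of type $F$ leaves no cycle-factor.
The lemma therefore determines exactly when the shorter cycle of a given
$2$-cycle-factor can be extended by two vertices while its complement
stays hamiltonian.

Zhang, Manoussakis and Song~\cite{ZMS94} also conjectured versions of
Theorem~\ref{thm:main} in which one cycle passes through a prescribed arc,
or in which the cycles separate two prescribed vertices. Our construction
never removes a vertex of $P_2$ from the shorter cycle. However, it does
not preserve arcs and gives no control over the vertices that are moved,
so it does not settle these conjectures.

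For regular $c$-partite tournaments with $c\ge5$, Yeo~\cite{Yeo99}
conjectured that there are complementary cycles of all possible lengths.
Chang, Wang, Wei and Yan~\cite{CWWY26} recently proved this when the
partite sets are large enough. Our argument does not apply in that
setting, where Theorem~\ref{thm:ghm} fails.

\begin{thebibliography}{99}

\bibitem{BLH14}
Y.~Bai, H.~Li, and W.~He.
\newblock Complementary cycles in regular bipartite tournaments.
\newblock {\em Discrete Math.}, 333:14--27, 2014.

\bibitem{BJG09}
J.~Bang-Jensen and G.~Gutin.
\newblock {\em Digraphs: Theory, Algorithms and Applications}, second
edition.
\newblock Springer, 2009.

\bibitem{BT23}
S.~Bessy and J.~Thiebaut.
\newblock Complementary cycles of any length in regular bipartite
tournaments.
\newblock {\em J. Graph Theory}, 103(2):186--211, 2023. arXiv:2102.04514.

\bibitem{CWWY26}
Y.~Chang, Z.~Wang, S.~Wei, and J.~Yan.
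\newblock Cycles in regular multipartite tournaments.
\newblock arXiv:2611.06468, 2026.

\bibitem{DM58}
A.~L. Dulmage and N.~S. Mendelsohn.
\newblock Coverings of bipartite graphs.
\newblock {\em Canad. J. Math.}, 10:517--534, 1958.

\bibitem{G84}
G.~Gutin.
\newblock A criterion for complete bipartite digraphs to be Hamiltonian
(in Russian).
\newblock {\em Vestsi Akad. Navuk BSSR Ser. Fiz.-Mat. Navuk}, no.~1, 1984.

\bibitem{HM89}
R.~H\"aggkvist and Y.~Manoussakis.
\newblock Cycles and paths in bipartite tournaments with spanning
configurations.
\newblock {\em Combinatorica}, 9(1):33--38, 1989.

\bibitem{KO16}
D.~K\"uhn, D.~Osthus, and T.~Townsend.
\newblock Proof of a tournament partition conjecture and an application to
1-factors with prescribed cycle lengths.
\newblock {\em Combinatorica}, 36(4):451--469, 2016.

\bibitem{R85}
K.~B. Reid.
\newblock Two complementary circuits in two-connected tournaments.
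\newblock In {\em Cycles in Graphs}, North-Holland Math. Stud. 115, pages
321--334. North-Holland, 1985.

\bibitem{S93}
Z.~M. Song.
\newblock Complementary cycles of all lengths in tournaments.
\newblock {\em J. Combin. Theory Ser. B}, 57(1):18--25, 1993.

\bibitem{Yeo99}
A.~Yeo.
\newblock Diregular $c$-partite tournaments are vertex-pancyclic when
$c\ge5$.
\newblock {\em J. Graph Theory}, 32(2):137--152, 1999.

\bibitem{ZMS94}
K.~M. Zhang, Y.~Manoussakis, and Z.~M. Song.
\newblock Complementary cycles containing a fixed arc in diregular
bipartite tournaments.
\newblock {\em Discrete Math.}, 133(1--3):325--328, 1994.

\end{thebibliography}

\end{document}
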